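\documentclass[reqno,10pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\RF}{\mathfrak{F}}
\newcommand{\SZ}{\mathsf{Z}}
\newcommand{\Fb}{\mathbf{b}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\vps}{\varepsilon}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}

\begin{document}

\title[A short proof for plane Couette flow]{A short proof of existence and stability of plane Couette flow for the Boltzmann equation}
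\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the theorems of Duan, Liu and Yang on the plane Couette flow of a gas of cutoff Maxwell molecules. For a small shear rate, these give a unique nonnegative steady state, its second order expansion with bounds on all derivatives in the streamwise velocity, and its exponential stability in polynomially weighted $L^\infty$ spaces. We deduce everything from one decay estimate for the linearized equation between plates at rest. The steady state is the fixed point of the time-$T$ map of the flow, so it depends smoothly on the two wall velocities. Galilean invariance turns this smoothness into the expansion and all the derivative bounds. The admissible range of shear rates and the decay rate do not depend on the polynomial weight.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

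A rarefied gas sheared between two parallel plates is a standard example of a steady state out of equilibrium; see the books of Cercignani \cite{Ce} and Sone \cite{So}. For small Knudsen number, such states were constructed by Esposito--Lebowitz--Marra \cite{ELM}, and a three-dimensional diffusive limit was studied by Duan--Liu--Strain--Yang \cite{DLSY}. For finite Knudsen number and Maxwell molecules, Duan--Liu--Yang \cite{DLY} proved that the plane Couette flow exists and is exponentially stable when the shear rate is small. Their proof combines Caflisch's decomposition \cite{Ca}, Guo's $L^2$--$L^\infty$ theory with stochastic cycles \cite{Guo}, the macroscopic estimates of Esposito--Guo--Kim--Marra \cite{EGKM}, and an approximation scheme with two parameters. The first order correction, the remainder and the unsteady perturbation each receive their own $L^2$ and $L^\infty$ analysis.

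The closest later work is that of Chang--Zhong \cite{CZ}, who treat a three-dimensional channel, non-isothermal walls, and hard and soft potentials. They use the unsheared velocity, obtain Gaussian decay of the steady state, and replace the stochastic cycles by closed equations for the wall fluxes. They keep the two-parameter approximation, the macroscopic estimates, and the separate treatment of the steady and unsteady problems, and their main theorems do not include the derivative bounds of \cite{DLY}. Our purpose is to prove the full results of \cite{DLY} without these three ingredients. We use the slab geometry and the Maxwell kernel, and do not aim at the generality of \cite{CZ}.

We now set up the problem. Write $v=(v_x,v_y,v_z)$, $e_x=(1,0,0)$, $\Omega=[-1,1]\times\R^3$ and $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$. The collision operator is
\begin{equation}\label{Q}
Q(F,G)=Q_+(F,G)-\nu_0G\int_{\R^3}F\,dv,\qquad
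Q_+(F,G)=\int_{\R^3}\int_{\S^2}B_0(\cos\theta)F(v_*')G(v')\,d\om dv_*,
\end{equation}
where $v'=v+[(v_*-v)\cdot\om]\om$, $v_*'=v+v_*-v'$ and $\cos\theta=\om\cdot(v-v_*)/|v-v_*|$. As in \cite{DLY}, we assume that for some constant $\beta$,
\begin{equation}\label{cutoff}
0\le B_0(\cos\theta)\le\frac{\beta}{2\pi}|\cos\theta|,\qquad \nu_0=\int_{\S^2}B_0\,d\om>0.
\end{equation}
The mass and the normalized outgoing fluxes of a function on $\Omega$ are
\[
\lag F\rag=\frac12\int_\Omega F\,dydv,\qquad j_\pm[F]=\sqrt{2\pi}\int_{v_y\gtrless0}F(\pm1,v)|v_y|\,dv.
\]
The plates $y=\pm1$ move with velocities $\pm\al e_x$ and reflect diffusely. When the molecular velocity is measured relative to $\al ye_x$, the steady problem reads
\begin{equation}\label{Fst}
v_y\pa_yF_{st}-\al v_y\pa_{v_x}F_{st}=Q(F_{st},F_{st}),\qquad
F_{st}(\pm1,v)|_{v_y\lessgtr0}=\mu\,j_\pm[F_{st}],\qquad \lag F_{st}\rag=1.
\end{equation}
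Its solution is sought in the form
\begin{equation}\label{exp}
F_{st}=\mu+\sqrt\mu\,\{\al G_1+\al^2G_R\},\qquad \lag\sqrt\mu G_1\rag=\lag\sqrt\mu G_R\rag=0.
\end{equation}
Put $\Gamma(f,g)=\mu^{-1/2}Q(\sqrt\mu f,\sqrt\mu g)$ and $Lg=-\Gamma(\sqrt\mu,g)-\Gamma(g,\sqrt\mu)$. The problem for the first order correction is
\begin{equation}\label{G1}
v_y\pa_yG_1+LG_1=-v_xv_y\sqrt\mu,\qquad G_1(\pm1,v)|_{v_y\lessgtr0}=0.
\end{equation}
If $G_1$ solves \eqref{G1} and is odd in $v_x$, then by substitution \eqref{exp} solves \eqref{Fst} if and only if
\begin{equation}\label{GR}
\left\{\begin{aligned}
&v_y\pa_yG_R-\al v_y\pa_{v_x}G_R+\tfrac\al2v_xv_yG_R+LG_R\\
&\qquad=v_y\pa_{v_x}G_1-\tfrac12v_xv_yG_1+\Gamma(G_1+\al G_R,G_1+\al G_R),\\
&G_R(\pm1,v)|_{v_y\lessgtr0}=\sqrt\mu\,j_\pm[\sqrt\mu G_R].
\end{aligned}\right.
\end{equation}
Let $w_q=(1+|v|^2)^q$, and let $q_0$ be the least integer with $q_0\ge1+32\beta/\nu_0$.

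\begin{theorem}\label{thm.st}
Assume \eqref{cutoff}. There are $\al_0,\de_0>0$ such that for each $\al\in(0,\al_0)$ the problem \eqref{Fst} has exactly one solution with $\|w_{q_0}(F_{st}-\mu)\|_{L^\infty}\le\de_0$. It is nonnegative and has the form \eqref{exp}. Moreover, the following holds for all integers $k\ge0$, with constants $C_k$ independent of $\al$.
\begin{itemize}
\item[(i)] $G_1$ is the only solution of \eqref{G1} in $L^2(\Omega)$. It is odd in $v_x$, and
\begin{equation}\label{G1.es}
|\pa_{v_x}^kG_1(y,v)|\le C_ke^{-|v|^2/16}.
\end{equation}
\item[(ii)] $G_R$ is the only solution of \eqref{GR} with $\lag\sqrt\mu G_R\rag=0$ and $\|w_{q_0}\sqrt\mu G_R\|_{L^\infty}\le\de_0/(2\al^2)$, and
\begin{equation}\label{GR.es}
|\pa_{v_x}^kG_R(y,v)|\le C_ke^{-|v|^2/16}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
Theorem 1.1 of \cite{DLY} bounds $w_q\pa_{v_x}^kG_1$, and it bounds $w_q\pa_{v_x}^k(\sqrt\mu G_R)$ for large $q$ and $\al<\al_0(q)$. Both bounds follow from \eqref{G1.es} and \eqref{GR.es}, with one $\al_0$ for all $q$ and $k$. The uniqueness class in {\rm(ii)} contains any given ball $\|w_q\sqrt\mu G_R\|_{L^\infty}\le\tilde C$, $q\ge q_0$, as soon as $2\tilde C\al^2\le\de_0$.
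\end{remark}

The second result concerns the initial boundary value problem
\begin{equation}\label{F}
\pa_tF+v_y\pa_yF-\al v_y\pa_{v_x}F=Q(F,F),\quad
F(t,\pm1,v)|_{v_y\lessgtr0}=\mu\,j_\pm[F(t)],\quad F(0)=F_0.
\end{equation}

\begin{theorem}\label{thm.ust}
There is $\la_0>0$, and for each $q\ge q_0$ there are $\vps_0,C>0$, with the following property. If $\al\in(0,\al_0)$, $\lag F_0\rag=1$ and $\|w_q(F_0-F_{st})\|_{L^\infty}\le\vps_0$, then \eqref{F} has a unique global solution with $w_qF$ bounded on bounded time intervals. It satisfies
\begin{equation}\label{decay}
\|w_q(F(t)-F_{st})\|_{L^\infty}\le Ce^{-\la_0t}\|w_q(F_0-F_{st})\|_{L^\infty},\qquad t\ge0,
\end{equation}
and $F\ge0$ if $F_0\ge0$.
\end{theorem}

\begin{remark}
This is Theorem 1.2 of \cite{DLY}, with the addition that $\al_0$ and $\la_0$ do not depend on $q$.
\end{remark}

We next explain the proof and the origin of its ingredients. As in \cite{CZ}, and as the introduction of \cite{DLY} notes is possible, we return to the unsheared velocity. We also let the two wall velocities $U=(U_-,U_+)\in\R^2$ vary independently:
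\begin{equation}\label{FU}
\pa_tF+v_y\pa_yF=Q(F,F),\qquad F(t,\pm1,v)|_{v_y\lessgtr0}=\mu(v-U_\pm e_x)\,j_\pm[F(t)].
\end{equation}
Since $Q$ commutes with velocity translations, $F$ solves \eqref{FU} with $U=(-\al,\al)$ exactly when $F(t,y,v+\al ye_x)$ solves the equation and boundary condition in \eqref{F}. There are four steps.

\begin{itemize}
\item {\it Step 1.} We prove exponential decay for the linearization of \eqref{FU} at $U=0$, $F=\mu$. In a slab, every non-grazing trajectory comes from a wall within a bounded time. This gives the $L^2$ decay directly, with no macro-micro decomposition, spectral gap or trace theorem. Carrying dissipation along trajectories is the idea of the control approach of Dietert--H\'erau--Hutridurga--Mouhot \cite{DHHM}. The passage to $L^\infty$ follows Vidav \cite{Vi} and Guo \cite{Guo}, and here it reduces to the Cauchy--Schwarz inequality. The wall fluxes solve a renewal equation, as in Aoki--Golse \cite{AG} and \cite{CZ}.

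\item {\it Step 2.} By Step 1, the time-$T$ map of \eqref{FU} is a contraction near $\mu$ for small $U$. Its fixed point $F^U$ is a nonnegative steady state that depends smoothly on $U$. No steady a priori estimate is needed. Perturbation at a fixed large time is used for a linear problem by Medina \cite{Me}, and the passage from periodic to steady solutions appears, for instance, in Sakamoto--Suzuki--Zhang \cite{SSZ}.

\item {\it Step 3.} Translating $v_x$ is the same as translating both wall velocities. This gives the identity
\begin{equation}\label{key}
F_{st}(y,v-ue_x)=F^{(u-\al(1+y),\;u+\al(1-y))}(y,v).
\end{equation}
All derivatives of $F_{st}$ in $v_x$ and $\al$ are therefore derivatives of $F^U$ in $U$, and \eqref{exp} is Taylor's formula. We never have to solve \eqref{G1} or \eqref{GR}. This is a kinetic instance of the parameter trick of Angenent \cite{An}.

\item {\it Step 4.} We extend the linear decay to polynomial weights by splitting off the large velocities, following \cite{Ca,AEP,GMM,BG,DLY}. The splitting is needed only for a linear equation on a fixed time interval. The weighted collision bounds become elementary once the weight is written as a mixture of Maxwellians, on which Bobylev's formula \cite{Bo} acts explicitly. Such mixtures are familiar from the homogeneous theory, cf.~\cite{BC}.
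\end{itemize}

Sections \ref{sec.basic} and \ref{sec.tr} prove the facts we need about collisions and free transport. Sections \ref{sec.lin}--\ref{sec.ust} carry out the four steps. Apart from the usual collisional changes of variables, the only outside tools are those of basic analysis, including the $C^\infty$ implicit function theorem in Banach spaces.

\smallskip
\noindent{\it Notations.} Let $M_a=(2\pi a)^{-3/2}e^{-|v|^2/(2a)}$, so that $\mu=M_1$, and put $M=M_{3/2}$. Note that $M_a\le b^{3/2}M_b$ for $1\le a\le b$. For $q\ge q_0$ set $p=q-\frac12$ and
\[
m_q=\int_1^\infty M_a\,a^{-p}\,da=(2\pi)^{-3/2}\int_0^1s^{q-1}e^{-s|v|^2/2}\,ds.
\]
Then $w_qm_q$ lies between two positive constants. A {\it weight} $m$ is either some $M_a$ with $1<a<2$ or some $m_q$. We write $X_m$ for the Banach space of Borel functions on $\Omega$ with $\|f\|_m=\sup|f|/m<\infty$, and $X_m^0$ for its subspace $\lag f\rag=0$. Likewise, $X_{m,T}$ consists of the Borel functions on $[0,T]\times\Omega$ with $\|f\|_{m,T}=\sup_{t\le T}\|f(t)\|_m<\infty$. The norm and inner product of $L^2(\Omega)$ are $\|\cdot\|$ and $(\cdot,\cdot)$, and $|\cdot|_2$ is the norm of $L^2(\R^3)$. For $\phi=\phi(v)$ we put $\bar\phi(v_y)=\iint\phi\,dv_xdv_z$. Constants $C$ may depend on the collision kernel, the weight and a fixed time $T$, but not on $\al$, $U$ or the data.

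Functions are defined everywhere. Transport equations hold in integrated form along every characteristic segment, boundary conditions hold for every $t>0$, and a steady solution is a solution independent of $t$. Remark \ref{rem.ae} covers solutions defined almost everywhere.

\section{Basic estimates}\label{sec.basic}

Let $Q_*$ be the gain operator with kernel $|\cos\theta|/(2\pi)$. Under the probability measure $|\cos\theta|\,d\om/(2\pi)$, the variable $\cos^2\theta$ is uniform on $[0,1]$. Hence $\sigma=(v'-v_*')/|v-v_*|$ is uniform on $\S^2$. With $d\sigma$ the uniform probability measure, this means
\[
Q_*(F,G)=\int_{\R^3}\int_{\S^2}F(v_*')G(v')\,d\sigma dv_*,\qquad v',v_*'=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma.
\]
In particular $Q_*$ is symmetric, and \eqref{cutoff} gives
\begin{equation}\label{dom}
|Q_+(F,G)|,\ |Q_+(G,F)|\le\beta\,Q_*(|F|,|G|).
\end{equation}

\begin{lemma}\label{lem.Q}
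For every weight $m$,
\begin{equation}\label{bil}
\|Q_+(F,G)\|_m+\|Q(F,G)\|_m\le C\|F\|_m\|G\|_m.
\end{equation}
Moreover, for $a>1$ and $q\ge q_0$,
\begin{equation}\label{tail}
\lim_{|v|\to\infty}\frac{Q_*(M_a,\mu)}{M_a}=0,\qquad
\limsup_{|v|\to\infty}\frac{Q_*(m_q,M)}{m_q}\le\frac2p.
\end{equation}
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{mix}
Q_*(M_a,M_b)=\int_0^1M_{sa+(1-s)b}\,ds.
\end{equation}
The Fourier transform of $Q_*(F,G)$ is $\iiint F(v_*)G(v)e^{-i\xi\cdot v'}d\sigma dv_*dv$. By rotation invariance of $d\sigma$, we may replace $|v-v_*|\,\xi\cdot\sigma$ in the exponent by $|\xi|\,(v-v_*)\cdot\sigma$. This gives Bobylev's formula $\int\hat F(\xi^-)\hat G(\xi^+)\,d\sigma$, where $\xi^\pm=(\xi\pm|\xi|\sigma)/2$. Here $|\xi^-|^2=s|\xi|^2$ and $|\xi^+|^2=(1-s)|\xi|^2$, with $s$ uniform on $[0,1]$. Since $\hat M_a=e^{-a|\xi|^2/2}$, the two continuous functions in \eqref{mix} have the same Fourier transform.

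For \eqref{bil} it is enough to prove $Q_*(m,m)\le Cm$. For $m=M_a$ this is \eqref{mix}. For $m=m_q$, we use \eqref{mix} and $b-a\ge2\sqrt{(b-c)(c-a)}$ to get
\begin{align*}
Q_*(m_q,m_q)&=\int_1^\infty M_c\int_1^c\int_c^\infty\frac{2(ab)^{-p}}{b-a}\,db\,da\,dc\\
&\le\int_1^\infty M_c\Big(\int_1^c\frac{a^{-p}\,da}{\sqrt{c-a}}\Big)\Big(\int_c^\infty\frac{b^{-p}\,db}{\sqrt{b-c}}\Big)dc.
\end{align*}
The first bracket is at most $Cc^{-1/2}$, as one sees by splitting at $a=c/2$. The second equals $Cc^{1/2-p}$ by scaling. So the right side is at most $Cm_q$.

The first limit in \eqref{tail} follows from \eqref{mix} by dominated convergence. For the second, \eqref{mix} writes $Q_*(m_q,M)$ as a mixture of the $M_c$, $c\ge1$, with finite total mass. The temperatures $c\le3$ contribute at most $CM_3=o(m_q)$. The others contribute
\[
\int_3^\infty M_c\int_c^\infty\frac{b^{-p}}{b-3/2}\,db\,dc\le\int_3^\infty M_c\int_c^\infty2b^{-p-1}\,db\,dc\le\frac2p\,m_q.\qedhere
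\]
\end{proof}

Write $L=\nu_0-K$, where $Kg=\mu^{-1/2}\CK(\sqrt\mu g)$ and
\begin{equation}\label{CK}
\CK f=Q_+(\mu,f)+Q_+(f,\mu)-\nu_0\mu\int_{\R^3}f\,dv.
\end{equation}
The first part of the next lemma is a crude form of Grad's estimate \cite{Gr}.

\begin{lemma}\label{lem.L}
We have $|Kg|\le\kappa*|g|$ with $\kappa(z)=C(1+|z|^{-1})e^{-|z|^2/8}$. Here $\kappa\in L^1\cap L^2(\R^3)$ and $\bar\kappa\in L^1\cap L^\infty(\R)$. The operator $L$ is bounded, symmetric and nonnegative on $L^2(\R^3)$, and $L\sqrt\mu=L(v_x\sqrt\mu)=0$. Finally, there is $\de>0$ such that
\begin{equation}\label{graz}
|g|_2\le C\big(|Lg|_2+|\one_{|v_y|\ge\de}\,g|_2\big).
\end{equation}
\end{lemma}

\begin{proof}
The last term of \eqref{CK} gives the kernel $\nu_0\sqrt{\mu(v)\mu(v_*)}\le Ce^{-|v-v_*|^2/8}$. For the gain terms, put $z=v'-v$ and $\zeta=v_*'-v$. Then $\zeta\perp z$, $v_*=v+z+\zeta$, $d\om dv_*=2|z|^{-2}d\zeta dz$ and $|\cos\theta|\le|z|/|\zeta|$. Conservation of energy gives
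\[
\mu(v_*')\sqrt{\mu(v')/\mu(v)}=\sqrt{\mu(v_*)\mu(v_*')}=e^{-|z|^2/8}\mu(v+\zeta+z/2).
\]
Therefore
\[
\mu^{-1/2}Q_*(\mu,\sqrt\mu|g|)\le\frac1\pi\int_{\R^3}\frac{e^{-|z|^2/8}}{|z|}|g(v+z)|\int_{z^\perp}\frac{\mu(v+\zeta+z/2)}{|\zeta|}\,d\zeta\,dz.
\]
The inner integral is bounded, because $|\zeta|^{-1}$ is locally integrable in the plane. By \eqref{dom}, this proves $|Kg|\le\kappa*|g|$. The same integrability shows that $\bar\kappa$ is bounded.

It follows that $L$ is bounded. Its symmetry, its sign and the two null vectors are read off from the usual symmetrization
\[
\int_{\R^3}g_1Lg_2\,dv=\frac14\iiint B_0\,\mu(v)\mu(v_*)\,\Delta\frac{g_1}{\sqrt\mu}\;\Delta\frac{g_2}{\sqrt\mu}\,d\om dv_*dv,
\]
where $\Delta\varphi=\varphi(v')+\varphi(v_*')-\varphi(v)-\varphi(v_*)$.

By the Cauchy--Schwarz inequality, $|K(\one_{|v_y|<\de}\,g)|^2\le2\de\|\bar\kappa\|_{L^\infty}\,\kappa*g^2$. Hence
\[
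\nu_0|g|_2\le|Lg|_2+|Kg|_2\le|Lg|_2+C|\one_{|v_y|\ge\de}\,g|_2+C\sqrt\de\,|g|_2,
\]
and \eqref{graz} follows for small $\de$.
\end{proof}

\section{A transport lemma}\label{sec.tr}

In this section we fix a weight $m$ and a time $T>0$, and let $|U|<1$. Consider
\begin{equation}\label{tr}
\left\{\begin{aligned}
&\pa_tf+v_y\pa_yf=\RF,\qquad f(0)=f_0,\\
&f(t,\pm1,v)|_{v_y\lessgtr0}=\mu(v-U_\pm e_x)\,j_\pm[f(t)]+h(t,\pm1,v).
\end{aligned}\right.
\end{equation}
The backward characteristic from $(y,v)$ reaches the wall $y_\Fb=-\operatorname{sgn}v_y$ after the time $t_\Fb=(y-y_\Fb)/v_y$. We set $t_\Fb=\infty$ if $v_y=0$. A subscript $\Fb$ on $j$ or $U$ stands for the sign of $y_\Fb$. Let
\[
(\SZ_sf)(y,v)=\one_{s\le t_\Fb}\,f(y-sv_y,v),
\]
which does not increase the norms of $X_m$ and $L^2(\Omega)$. Under the probability measure $\sqrt{2\pi}\mu|v_y|\,dv$ on either half-space $v_y\gtrless0$, the crossing time $2/|v_y|$ has the density
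\[
H(\tau)=4\tau^{-3}e^{-2/\tau^2},\qquad\text{with}\quad\int_0^TH\,d\tau=e^{-2/T^2}<1.
\]

\begin{lemma}\label{lem.tr}
For $f_0\in X_m$ and $\RF,h\in X_{m,T}$, the problem \eqref{tr} has a unique solution $f=\CT_U(f_0,\RF,h)$ in $X_{m,T}$, and
\begin{equation}\label{tr.es}
\|f\|_{m,t}\le C\Big(\|f_0\|_m+\|h\|_{m,t}+\int_0^t\|\RF\|_{m,s}\,ds\Big),\qquad t\le T.
\end{equation}
The linear operator $\CT_U$ preserves nonnegativity, and it is a $C^\infty$ function of $U$ in operator norm.
\end{lemma}

\begin{proof}
Integration along characteristics shows that \eqref{tr} is equivalent to
\begin{equation}\label{mild}
\begin{gathered}
f=\tilde f+\one_{t>t_\Fb}\,\mu(v-U_\Fb e_x)\,j_\Fb(t-t_\Fb),\\
\tilde f=\SZ_tf_0+\int_0^t\SZ_s\RF(t-s)\,ds+\one_{t>t_\Fb}\,h(t-t_\Fb,y_\Fb,v),
\end{gathered}
\end{equation}
together with $j_\pm(t)=j_\pm[f(t)]$. Given \eqref{mild}, the latter condition reads
\[
j_\pm(t)=j_\pm[\tilde f(t)]+\int_0^tH(\tau)\,j_\mp(t-\tau)\,d\tau.
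\]
Since $\int_0^TH<1$, this system has a unique bounded solution, given by its Neumann series. That solution is bounded on $[0,t]$ by $C\|\tilde f\|_{m,t}$, is nonnegative if $\tilde f$ is, and does not depend on $U$. It remains to note that $u\mapsto\mu(\cdot-ue_x)$ is a $C^\infty$ map from $\R$ to $X_m$. Indeed, each of its derivatives is $O(M_a)$ for every $a>1$, locally uniformly in $u$.
\end{proof}

For fixed $v$, integrate the equation in \eqref{tr} over all characteristic segments that cross $[0,t]\times[-1,1]$. Integrating the result in $v$ gives Green's identity
\begin{equation}\label{green}
\int_\Omega\{f(t)-f_0\}\,dydv+\int_0^t\int_{\R^3}v_y\{f(s,1,v)-f(s,-1,v)\}\,dvds=\int_0^t\int_\Omega\RF\,dydvds.
\end{equation}
The wall term vanishes if $h=0$. Since $\int Q(F,G)\,dv=0$, the problem \eqref{FU} and its linearizations conserve mass.

\begin{lemma}\label{lem.ivp}
{\rm(a)} Let $A$ be a linear operator on $X_{m,T}$ with $\|Af\|_{m,t}\le N\|f\|_{m,t}$ for all $t\le T$. Then $I-\CT_U(0,A\,\cdot\,,0)$ has an inverse of norm at most $e^{CNT}$. Thus \eqref{tr}, with $Af+\RF$ in place of $\RF$, has a unique solution, and it obeys \eqref{tr.es} with a constant depending also on $N$.

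{\rm(b)} For a given datum $F_0$, the problem \eqref{FU} has at most one solution in $X_{m,T}$. Such a solution is nonnegative if $F_0\ge0$.
\end{lemma}

\begin{proof}
By \eqref{tr.es}, the $n$-th power of $\CT_U(0,A\,\cdot\,,0)$ has norm at most $(CNT)^n/n!$. This proves (a). The difference $f$ of two solutions $F,\tilde F$ of \eqref{FU} solves the linear problem with $Af=Q(F,f)+Q(f,\tilde F)$ and zero data, so it vanishes.

Now let $F_0\ge0$, and let a superscript $-$ denote the negative part. Put $\Lambda=\nu_0\sup_{t,y}|\int F\,dv|$. Then $e^{\Lambda t}F=\CT_U(F_0,\RF,0)\ge-\CT_U(0,\RF^-,0)$, where
\[
e^{-\Lambda t}\RF=Q_+(F,F)+\Big(\Lambda-\nu_0\int F\,dv\Big)F\ge-Q_+(F^-,|F|)-Q_+(|F|,F^-)-2\Lambda F^-.
\]
By \eqref{bil} and \eqref{tr.es}, $\|F^-\|_{m,t}\le C_F\int_0^t\|F^-\|_{m,s}\,ds$. Gronwall's lemma gives $F^-=0$.
\end{proof}

\section{Linearized problem: exponential decay}\label{sec.lin}

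Let $m=M_a$ with $1<a<2$. By Lemma \ref{lem.ivp}(a), the problem
\begin{equation}\label{lin}
\pa_tf+v_y\pa_yf+\nu_0f=\CK f,\qquad f(t,\pm1,v)|_{v_y\lessgtr0}=\mu\,j_\pm[f(t)],\qquad f(0)=f_0
\end{equation}
defines a semigroup $f(t)=S(t)f_0$ on $X_m$.

\begin{proposition}\label{prop.lin}
There are $C,\la>0$ such that $\|S(t)f_0\|_m\le Ce^{-\la t}\|f_0\|_m$ for all $f_0\in X_m^0$ and $t\ge0$.
\end{proposition}

In this section $f_0\in X^0_m$, $g=f/\sqrt\mu$ and $j_\pm(t)=j_\pm[f(t)]$. Thus $\pa_tg+v_y\pa_yg+Lg=0$, and the incoming values of $g$ are $j_\pm\sqrt\mu$. Since $a<2$, both $g$ and $Lg$ have Gaussian bounds on bounded time intervals, so all integrals below converge.

\subsection{$L^2$ estimate}

\begin{lemma}\label{lem.L2}
There are $C>0$ and $\la\in(0,\nu_0/2]$ such that $\|g(t)\|\le Ce^{-\la t}\|g(0)\|$.
\end{lemma}

\begin{proof}
Take $\de$ from \eqref{graz} and put $T=5+2/\de$. Green's identity \eqref{green} for $g^2$ shows that $\|g(t)\|$ is nonincreasing and that
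\begin{equation}\label{energy}
D:=\|g(0)\|^2-\|g(T)\|^2=2\int_0^T(Lg,g)\,dt+\sum_\pm\int_0^T\!\!\int_{v_y\gtrless0}|g(t,\pm1,v)-j_\pm(t)\sqrt\mu|^2|v_y|\,dvdt.
\end{equation}
It suffices to prove $\|g(T)\|^2\le CD$. Indeed, this gives $\|g(T)\|^2\le\frac C{1+C}\|g(0)\|^2$, which can be iterated.

As $L$ is bounded, symmetric and nonnegative, $\int_0^T\|Lg\|^2dt\le CD$. Integration along characteristics gives
\begin{equation}\label{ray}
g=j_\Fb(t-t_\Fb)\sqrt\mu-r\quad\text{for }t>t_\Fb,\qquad r(t)=\int_0^t\SZ_sLg(t-s)\,ds.
\end{equation}
We apply the Cauchy--Schwarz inequality in $s$. On the walls we also change variables $(t,s)\mapsto(t-s,\pm1-sv_y)$, with Jacobian $|v_y|$. This yields
\begin{equation}\label{r.es}
\sup_{t\le T}\|r(t)\|^2+\sum_\pm\int_0^T\!\!\int_{v_y\gtrless0}|r(t,\pm1,v)|^2|v_y|\,dvdt\le2T\int_0^T\|Lg\|^2dt\le CD.
\end{equation}

\medskip
\noindent\underline{\it The fluxes are almost constant.} For $v_y\gtrless0$ and $t>2/|v_y|$, the identity \eqref{ray} at $y=\pm1$ says that
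\[
\{j_\mp(t-2/|v_y|)-j_\pm(t)\}\sqrt\mu=\{g(t,\pm1,v)-j_\pm(t)\sqrt\mu\}+r(t,\pm1,v).
\]
Square this, integrate against $|v_y|\,dvdt$, and use \eqref{energy} and \eqref{r.es}:
\[
\iint_{0<s<t<T}|j_\pm(t)-j_\mp(s)|^2H(t-s)\,dsdt\le CD.
\]
The function $H$ has a positive lower bound on $[1,T]$. Let $c=\int_0^1j_-\,ds$. Restricting to $s\in(0,1)$ and $t\in(2,T)$ gives $\int_2^T|j_+-c|^2dt\le CD$. Restricting next to $t\in(T-1,T)$ and $s\in(0,T-2)$ gives $\int_0^{T-2}|j_--c|^2ds\le CD$. In particular,
\begin{equation}\label{j.es}
\sum_\pm\int_2^{T-2}|j_\pm(s)-c|^2\,ds\le CD.
\end{equation}

\medskip
\noindent\underline{\it From the walls to the interior.} Let $t\in(T-3,T-2)$. If $|v_y|\ge\de$, then $t_\Fb\le T-5$, so $s=t-t_\Fb$ lies in $(2,T-2)$. We change variables $y\mapsto s$, with $dy=|v_y|\,ds$. Then \eqref{ray}, \eqref{r.es} and \eqref{j.es} give
\[
\|\one_{|v_y|\ge\de}\,(g(t)-c\sqrt\mu)\|^2\le CD.
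\]
By conservation of mass, $g(t)$ is orthogonal to $\sqrt\mu$ in $L^2(\Omega)$. Using \eqref{graz} for each $y$, and $L\sqrt\mu=0$, we obtain
\[
\|g(T)\|^2\le\|g(t)\|^2\le\|g(t)-c\sqrt\mu\|^2\le C\|Lg(t)\|^2+CD.
\]
Integration over $t\in(T-3,T-2)$ gives $\|g(T)\|^2\le CD$.
\end{proof}

\subsection{$L^\infty$ estimate}

\begin{proof}[Proof of Proposition \ref{prop.lin}]
Let $\|f_0\|_m=1$, so that $\|g(t)\|\le Ce^{-\la t}$ by Lemma \ref{lem.L2}. Integrating \eqref{lin} along characteristics, we have
\begin{equation}\label{duh}
f(t)=f^\circ(t)+\int_0^te^{-\nu_0s}\SZ_s\CK f(t-s)\,ds,\qquad
f^\circ=e^{-\nu_0t}\SZ_tf_0+\one_{t>t_\Fb}\,e^{-\nu_0t_\Fb}j_\Fb(t-t_\Fb)\,\mu.
\end{equation}
Put $g^\circ=f^\circ/\sqrt\mu$ and $N(t,y)=|g(t,y,\cdot)|_2$, with $N=0$ for $|y|>1$. Lemma \ref{lem.L} gives $|Kg|\le|\kappa|_2N$. So for every $\phi(v)\ge0$ and every $(t,y)$, the Cauchy--Schwarz inequality in $v_y$ gives
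\begin{equation}\label{avg}
\begin{aligned}
\int_{\R^3}\phi\,|g-g^\circ|\,dv&\le C\int_0^te^{-\nu_0s}\int_\R\bar\phi(v_y)N(t-s,y-sv_y)\,dv_yds\\
&\le C\|\bar\phi\|_{L^2(\R)}\int_0^te^{-\nu_0s}s^{-1/2}\|g(t-s)\|\,ds\le C\|\bar\phi\|_{L^2(\R)}e^{-\la t}.
\end{aligned}
\end{equation}
We use this bound twice.

First take $\phi=|v_y|\sqrt\mu$ and $y=\pm1$. The quantity $J(t)=\max_\pm\sup_{s\le t}e^{\la s}|j_\pm(s)|$ is finite, and by \eqref{duh} and \eqref{avg} it satisfies
\[
J(t)\le C+J(t)\int_0^\infty H(\tau)e^{-\nu_0\tau/2}\,d\tau.
\]
The integral is less than $1$, so $J\le C$. Hence $\|f^\circ(t)\|_m\le Ce^{-\la t}$, and also $|g^\circ|\le Ce^{-\la t}$.

Next take $\phi=\kappa(v-\cdot)$ for a fixed $v$. This gives
\[
|Kg|\le\kappa*|g^\circ|+\kappa*|g-g^\circ|\le Ce^{-\la t}.
\]
By \eqref{dom}, \eqref{tail} and \eqref{CK}, there is $R$ such that $|\CK f|\le\frac{\nu_0}4\|f\|_m\,m$ for $|v|>R$. For $|v|\le R$ we use $\CK f=\sqrt\mu Kg$. Together,
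\[
\|\CK f(t)\|_m\le\frac{\nu_0}4\|f(t)\|_m+Ce^{-\la t}.
\]
Insert this in \eqref{duh}, and recall that $\nu_0-\la\ge\nu_0/2$. The finite quantity $E(t)=\sup_{s\le t}e^{\la s}\|f(s)\|_m$ then obeys $E\le C+E/2$, so it is bounded.
\end{proof}

\section{Steady problem: existence and positivity}\label{sec.st}

We now construct the steady states of \eqref{FU}. Given such a state $F^U$, put $\CL_Uf=-Q(F^U,f)-Q(f,F^U)$. Let $S_U(t)$ be the semigroup of $\pa_tf+v_y\pa_yf+\CL_Uf=0$ with the boundary condition of \eqref{FU}.

\begin{proposition}\label{prop.st}
Let $m=M_a$ with $1<a<2$. There are $U_0,\rho,\la,C>0$ such that for $|U|<U_0$ the problem \eqref{FU} has exactly one steady solution $F^U$ in
\[
\CB=\{F\in X_m:\ \lag F\rag=1,\ \|F-\mu\|_m\le\rho\}.
\]
It is nonnegative, $F^0=\mu$, the map $U\mapsto F^U\in X_m$ is $C^\infty$, and
\begin{equation}\label{SU}
\|S_U(t)f_0\|_m\le Ce^{-\la t}\|f_0\|_m,\qquad f_0\in X_m^0,\ t\ge0.
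\end{equation}
\end{proposition}

\begin{proof}
By Proposition \ref{prop.lin}, we can fix $T$ such that $S(T)$ has norm at most $1/4$ on $X_m^0$.

\medskip
\noindent\underline{\it Step 1. The flow.} By \eqref{bil} and Lemma \ref{lem.tr}, the map
\[
(U,F_0,F)\mapsto F-\CT_U(F_0,Q(F,F),0)
\]
is $C^\infty$ from $\{|U|<1\}\times X_m\times X_{m,T}$ to $X_{m,T}$. It vanishes at $(0,\mu,\mu)$, and its derivative in $F$ is invertible by Lemma \ref{lem.ivp}(a). So for $(U,F_0)$ near $(0,\mu)$, the implicit function theorem gives a solution $t\mapsto\Phi_t^U(F_0)$ of \eqref{FU} with datum $F_0$. As an element of $X_{m,T}$, it is a $C^\infty$ function of $(U,F_0)$. Differentiating the equation shows that the derivative $D\Phi^U_t$ in $F_0$ solves the linearized problem. In particular $D\Phi_T^0(\mu)=S(T)$.

\medskip
\noindent\underline{\it Step 2. The fixed point.} By continuity, there is $\rho>0$ such that $\Phi^U_T$ is defined on a neighbourhood of $\CB$ for $|U|\le\rho$, and
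\begin{equation}\label{half}
\|D\Phi_T^U(F_0)f\|_m\le\tfrac12\|f\|_m,\qquad F_0\in\CB,\ f\in X_m^0.
\end{equation}
Choose $U_0\le\rho$ such that $\|\Phi_T^U(\mu)-\mu\|_m\le\rho/4$ for $|U|<U_0$. Since mass is conserved, $\Phi_T^U$ is then a contraction of $\CB$ into itself. Its fixed point $F^U$ satisfies $\|F^U-\mu\|_m\le\rho/2$, and $F^0=\mu$. By \eqref{half}, the operator $I-D\Phi_T^U(F^U)$ is invertible on $X_m^0$, so $F^U$ is $C^\infty$ in $U$ by the implicit function theorem. Also $F^U=\lim_n(\Phi_T^U)^n(\mu)\ge0$ by Lemma \ref{lem.ivp}(b).

\medskip
\noindent\underline{\it Step 3. The fixed point is steady.} The solution $F(t)=\Phi_t^U(F^U)$ extends to a $T$-periodic solution of \eqref{FU}. It tends to $\mu$ in $X_{m,T}$ as $U\to0$. After decreasing $U_0$, we thus have $F(s)\in\CB$ for all $s$. Lemma \ref{lem.ivp}(b) gives $\Phi_T^U(F(s))=F(s+T)=F(s)$, and so $F(s)=F^U$. Conversely, by the same lemma, every steady solution in $\CB$ is a fixed point of $\Phi_T^U$.

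Finally, $S_U(T)=D\Phi_T^U(F^U)$, and Lemma \ref{lem.ivp}(a) bounds $S_U(t)$ uniformly for $t\le T$. Hence \eqref{half} implies \eqref{SU}.
\end{proof}

\section{Steady problem: first order correction and remainder}\label{sec.exp}

From now on $F^U$ is the family given by Proposition \ref{prop.st} for the weight $M=M_{3/2}$.

\begin{lemma}\label{lem.sym}
For all sufficiently small $U\in\R^2$ and $u\in\R$,
\[
F^U(y,v-ue_x)=F^{U+(u,u)}(y,v),\qquad F^U(y,-v_x,v_y,v_z)=F^{-U}(y,v).
\]
\end{lemma}

\begin{proof}
Translations and the reflection of $v_x$ commute with $Q$ and $v_y\pa_y$, and they preserve $j_\pm$ and the mass. So the two sides of each identity are steady solutions of mass one for the same wall velocities. Since $M(v-ue_x)\le CM_{7/4}(v)$ for $|u|\le1$, all four functions tend to $\mu$ in $X_{M_{7/4}}$ as $(U,u)\to0$. The uniqueness in Proposition \ref{prop.st}, applied with $a=7/4$, gives both identities.
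\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.st}, except for the uniqueness of $F_{st}$ and $G_R$]
Let $\al_0$ be small. For $|\al|\le\al_0$ define
\[
F_{st}^\al(y,v)=F^{(-\al,\al)}(y,v+\al ye_x).
\]
This is a nonnegative solution of \eqref{Fst}, and $F_{st}^0=\mu$. Lemma \ref{lem.sym}, with the shift $u-\al y$, gives \eqref{key} for small $u$.

For fixed $(y,v)$, the superscript in \eqref{key} is linear in $(\al,u)$, with coefficients bounded by $2$. Evaluation at $(y,v)$ is a linear functional on $X_M$ of norm $M(v)$. Each derivative of $U\mapsto F^U$ is bounded on the compact disc $|U|\le U_0/2$. So differentiating \eqref{key} at $u=0$ gives
\begin{equation}\label{all}
|\pa_\al^l\pa_{v_x}^kF_{st}^\al(y,v)|\le C_{k,l}\,M(v),\qquad k,l\ge0,\ |\al|\le\al_0.
\end{equation}
Taylor's formula now gives \eqref{exp}, with
\[
\sqrt\mu G_1=\pa_\al F_{st}^\al\big|_{\al=0},\qquad
\sqrt\mu G_R=\int_0^1(1-s)\,\pa_\gamma^2F_{st}^\gamma\big|_{\gamma=s\al}\,ds.
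\]
Both functions have mass zero, because $\lag F_{st}^\al\rag=1$ for all $\al$. Since $M/\sqrt\mu=Ce^{-|v|^2/12}$, the bounds \eqref{G1.es} and \eqref{GR.es} follow from \eqref{all} and the Leibniz rule.

It remains to identify $G_1$. Lemma \ref{lem.sym} gives $F_{st}^\al(y,-v_x,v_y,v_z)=F_{st}^{-\al}(y,v)$, so $G_1$ is odd in $v_x$. Differentiating the boundary condition of \eqref{Fst}, we find that the incoming values of $\sqrt\mu G_1$ are $\mu\,j_\pm[\sqrt\mu G_1]=0$. By the chain rule, $G_1=G-yv_x\sqrt\mu$, where $\sqrt\mu G=\pa_\al F^{(-\al,\al)}|_{\al=0}$. Differentiating \eqref{FU} gives $v_y\pa_yG+LG=0$. As $L(v_x\sqrt\mu)=0$, the function $G_1$ solves \eqref{G1}. Consequently $G_R$ solves \eqref{GR}.

Let $g$ be the difference of two solutions of \eqref{G1} in $L^2(\Omega)$. Its incoming values vanish, so $2\int_{-1}^1gLg\,dy=-[v_yg^2]_{y=-1}^{y=1}\le0$ for almost every $v$. Thus $(Lg,g)\le0$, and so $Lg=0$. Then $v_y\pa_yg=0$, and $g=0$.
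\end{proof}

\section{Unsteady problem: asymptotic stability}\label{sec.ust}

Decrease $\al_0$ so that $\|F^U-\mu\|_M\le1/8$ for $U=(-\al,\al)$ and $\al\le\al_0$. Only these $U$ are considered below. Since $\mu\le(3/2)^{3/2}M$, we have $0\le F^U\le2M$. Let $\la$ be the rate in \eqref{SU} for the weight $M$, decreased if necessary so that $\la\le\nu_0/4$, and put $\la_0=\la/2$. None of these choices involves $q$.

\begin{lemma}\label{lem.poly}
Let $m=m_q$ with $q\ge q_0$. There is $T>0$, independent of $\al$, such that
\[
\|S_U(T)f_0\|_m\le\tfrac12e^{-\la_0T}\|f_0\|_m,\qquad f_0\in X_m^0.
\]
\end{lemma}

\begin{proof}
Write $\CL_U=\nu_0-\CK_U$, that is,
\[
\CK_Uf=Q_+(F^U,f)+Q_+(f,F^U)-\nu_0F^U\int f\,dv-\nu_0f\int(F^U-\mu)\,dv.
\]
By \eqref{dom}, $|\CK_Uf|\le\{4\beta Q_*(m,M)+CM+\frac{\nu_0}8m\}\|f\|_m$. Our choice of $q_0$ gives $8\beta/p\le\nu_0/4$. So by \eqref{tail} there is $R$, independent of $\al$, such that $\one_{|v|>R}\,\CK_U$ has norm at most $\nu_0/2$ on $X_m$.

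Define $f_1$ by the Neumann series of the equation
\[
f_1(t)=e^{-\nu_0t}\SZ_tf_0+\int_0^te^{-\nu_0s}\SZ_s\one_{|v|>R}\,\CK_Uf_1(t-s)\,ds.
\]
Its $n$-th term has norm at most $e^{-\nu_0t}(\nu_0t/2)^n\|f_0\|_m/n!$. Hence $\|f_1(t)\|_m\le e^{-\nu_0t/2}\|f_0\|_m$. The incoming values of $f_1$ vanish for $t>0$. Next let $f_2$ solve \eqref{tr} with zero initial datum and
\[
\RF=-\CL_Uf_2+\one_{|v|\le R}\,\CK_Uf_1,\qquad h(t,\pm1,v)=\mu(v-U_\pm e_x)\,j_\pm[f_1(t)].
\]
The two terms involving $f_1$ are bounded by $C\|f_0\|_mM$. So Lemma \ref{lem.ivp}(a), with the weight $M$, gives $\|f_2(\tau)\|_M\le C_\tau\|f_0\|_m$ for every $\tau>0$. By uniqueness for the weight $m$, we have $S_U(t)f_0=f_1(t)+f_2(t)$.

Let $\Pi f=f-\lag f\rag\mu$, and fix $\tau$ so large that $\|\Pi\|_{X_m\to X_m}\,e^{-\nu_0\tau/2}\le e^{-\la\tau}$. Put $Vf_0=\Pi f_1(\tau)$ and $Wf_0=\Pi f_2(\tau)$. Since mass is conserved, $S_U(\tau)=V+W$ on $X_m^0$. Here $V:X_m^0\to X_m^0$ has norm at most $e^{-\la\tau}$, and $W:X_m^0\to X_M^0$ has norm at most $C$. By telescoping,
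\[
S_U(n\tau)=V^n+\sum_{i=0}^{n-1}S_U\big((n-1-i)\tau\big)WV^i.
\]
We use \eqref{SU} in $X_M^0$, and $\|\cdot\|_m\le C\|\cdot\|_M$. It follows that $S_U(n\tau)$ has norm at most $C(1+n)e^{-\la n\tau}$ on $X_m^0$. Take $T=n\tau$ with $n$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.ust}]
Let $m=m_q$. The shift $v\mapsto v+\al ye_x$ changes $w_q$ by a factor bounded uniformly in $\al$ and $y$. It therefore suffices to treat \eqref{FU} near $F^U$ in the norm of $X_m$. Write $F=F^U+f$. Then $f_0\in X_m^0$, and
\[
\pa_tf+v_y\pa_yf+\CL_Uf=Q(f,f),
\]
with the boundary condition of \eqref{FU}.

Take $T$ from Lemma \ref{lem.poly}. By Lemma \ref{lem.ivp}(a), the problem on $[0,T]$ has the form $f=S_U(\cdot)f_0+\mathcal N(f,f)$. Here $\|S_U(\cdot)f_0\|_{m,T}\le C_1\|f_0\|_m$, and $\mathcal N$ is a bounded bilinear map on $X_{m,T}$ by \eqref{bil}. Both bounds are uniform in $\al$. If $\|f_0\|_m\le\vps$ with $\vps$ small, the contraction principle gives a solution with $\|f\|_{m,T}\le2C_1\|f_0\|_m$. After decreasing $\vps$,
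\[
\|f(T)\|_m\le\tfrac12e^{-\la_0T}\|f_0\|_m+C\|f_0\|_m^2\le e^{-\la_0T}\|f_0\|_m.
\]
Since $f(T)\in X_m^0$, the argument can be repeated on $[T,2T]$, and so on. This gives a global solution that satisfies \eqref{decay}. Uniqueness and nonnegativity follow from Lemma \ref{lem.ivp}(b).
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm.st}]
Let $\de_0=\vps_0/2$, where $\vps_0$ corresponds to $q=q_0$. By \eqref{G1.es} and \eqref{GR.es}, we can decrease $\al_0$ a last time so that $\al\|w_{q_0}\sqrt\mu G_1\|_{L^\infty}$ and $\al^2\|w_{q_0}\sqrt\mu G_R\|_{L^\infty}$ are at most $\de_0/2$. Then $F_{st}$ lies in the ball $\|w_{q_0}(F-\mu)\|_{L^\infty}\le\de_0$. Any solution of \eqref{Fst} in this ball is a time-independent solution of \eqref{F} to which \eqref{decay} applies, so it equals $F_{st}$. A solution of \eqref{GR} in the class of (ii) produces such a solution through \eqref{exp}, so it equals $G_R$.
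\end{proof}

\begin{remark}\label{rem.ae}
Both theorems also hold for functions defined almost everywhere. A datum $F_0$ has a Borel representative that satisfies the hypotheses at every point: set it equal to $F_{st}$ on the exceptional null set. Now take a distributional solution with $w_qF$ essentially bounded on bounded time intervals, whose traces satisfy the boundary condition. In the unsheared velocity it is absolutely continuous along almost every characteristic, so it and its traces satisfy \eqref{mild} almost everywhere. The proofs of \eqref{tr.es} and of the uniqueness in Lemma \ref{lem.ivp}(b) are unchanged with essential suprema. Hence this solution agrees almost everywhere with the one constructed above. The argument applies in particular to steady solutions.
\end{remark}

\begin{thebibliography}{99}

\bibitem{An} S. B. Angenent, Nonlinear analytic semiflows, {\it Proc. Roy. Soc. Edinburgh Sect. A} {\bf 115} (1990), 91--107.

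\bibitem{AG} K. Aoki and F. Golse, On the speed of approach to equilibrium for a collisionless gas, {\it Kinet. Relat. Models} {\bf 4} (2011), 87--107.

\bibitem{AEP} L. Arkeryd, R. Esposito and M. Pulvirenti, The Boltzmann equation for weakly inhomogeneous data, {\it Comm. Math. Phys.} {\bf 111} (1987), 393--407.

\bibitem{Bo} A. V. Bobylev, The theory of the nonlinear spatially uniform Boltzmann equation for Maxwell molecules, {\it Soviet Sci. Rev. Sect. C} {\bf 7} (1988), 111--233.

\bibitem{BC} A. V. Bobylev and C. Cercignani, Self-similar solutions of the Boltzmann equation and their applications, {\it J. Stat. Phys.} {\bf 106} (2002), 1039--1071.

\bibitem{BG} M. Briant and Y. Guo, Asymptotic stability of the Boltzmann equation with Maxwell boundary conditions, {\it J. Differential Equations} {\bf 261} (2016), 7000--7079.

\bibitem{Ca} R. E. Caflisch, The fluid dynamic limit of the nonlinear Boltzmann equation, {\it Comm. Pure Appl. Math.} {\bf 33} (1980), 651--666.

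\bibitem{Ce} C. Cercignani, {\it The Boltzmann Equation and Its Applications}, Springer, 1988.

\bibitem{CZ} Z. Chang and M. Zhong, Non-isothermal plane Couette flow for the Boltzmann equation in three dimensions, arXiv:2611.08159.

\bibitem{DHHM} H. Dietert, F. H\'erau, H. Hutridurga and C. Mouhot, Quantitative geometric control in linear kinetic theory, arXiv:2209.09340.

\bibitem{DLSY} R. Duan, S. Liu, R. M. Strain and A. Yang, The 3D kinetic Couette flow via the Boltzmann equation in the diffusive limit, arXiv:2409.00311.

\bibitem{DLY} R. Duan, S. Liu and T. Yang, The Boltzmann equation for plane Couette flow, arXiv:2107.02458.

\bibitem{EGKM} R. Esposito, Y. Guo, C. Kim and R. Marra, Non-isothermal boundary in the Boltzmann theory and Fourier law, {\it Comm. Math. Phys.} {\bf 323} (2013), 177--239.

\bibitem{ELM} R. Esposito, J. L. Lebowitz and R. Marra, The Navier--Stokes limit of stationary solutions of the nonlinear Boltzmann equation, {\it J. Stat. Phys.} {\bf 78} (1995), 389--412.

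\bibitem{Gr} H. Grad, Asymptotic theory of the Boltzmann equation II, in {\it Rarefied Gas Dynamics}, Vol.~I, Academic Press, 1963, 26--59.

\bibitem{GMM} M. P. Gualdani, S. Mischler and C. Mouhot, Factorization of non-symmetric operators and exponential $H$-theorem, {\it M\'em. Soc. Math. Fr.} {\bf 153} (2017).

\bibitem{Guo} Y. Guo, Decay and continuity of the Boltzmann equation in bounded domains, {\it Arch. Ration. Mech. Anal.} {\bf 197} (2010), 713--809.

\bibitem{Me} R. Medina, The Boltzmann equation with non-isothermal Maxwell boundary conditions, arXiv:2604.13572.

\bibitem{SSZ} S. Sakamoto, M. Suzuki and K. Z. Zhang, Boundary layers of the Boltzmann equation in a three-dimensional half-space, arXiv:2009.07798.

\bibitem{So} Y. Sone, {\it Molecular Gas Dynamics: Theory, Techniques, and Applications}, Birkh\"auser, 2007.

\bibitem{Vi} I. Vidav, Spectra of perturbed semigroups with applications to transport theory, {\it J. Math. Anal. Appl.} {\bf 30} (1970), 264--279.

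\end{thebibliography}

\end{document}
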